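\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Accelerated last-iterate rates without inertia:\\
primal-dual methods for semi-algebraic convex optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linearized augmented Lagrangian method and ADMM solve linear equality
constrained convex problems with cheap iterations. The general guarantee for
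their last iterate is only $o(1/\sqrt{k})$, and inertia, anchoring or averaging
is added to reach $\cO(1/k)$. In this paper, we prove that the unmodified methods
are faster than $1/k$ on every semi-algebraic problem with a KKT point, in
particular on every such semidefinite program. The main result is that a
semi-algebraic averaged operator $T$ with a fixed point $\bar z$ satisfies
$\|T^kz-T^{k+1}z\|\le C\|z-\bar z\|/(k+1)$ for all $z$ and $k$, with
$C=C(T,\bar z)$. It follows that the iterates have finite length, and that the
objective residual and the feasibility violation are $\cO(k^{-1/(1-\theta)})$,
where $\theta\in(0,1)$ is the exponent of an error bound which always holds.
This doubles the known exponent and gives $\cO(1/k^2)$ for $\theta=1/2$.
Two examples show that the new exponent is exact, and that without
semi-algebraicity the old one is exact, even in the plane.
\end{abstract}

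\section{Introduction}

This paper is concerned with the convex program
\begin{equation}\label{prob}
  \min_x\quad F(x)=f(x)+g(x),\quad s.t.\ Ax=b,
\end{equation}
where $f:\R^n\to\R\cup\{+\infty\}$ is proper, closed and convex, $g:\R^n\to\R$
is convex with an $L_g$-Lipschitz gradient, $A\in\R^{m\times n}$ and $b\in\R^m$.
A set is \emph{semi-algebraic} if it is a finite union of sets described by
finitely many polynomial equations and inequalities. A function or operator is
semi-algebraic if its graph is. Many standard models have this property.

\medskip
\noindent{\bf Example 1.1} Sparse and low-rank recovery. Here $F$ is the
$\ell_1$-norm, a sum of Euclidean norms, the total variation or the nuclear norm,
possibly plus a convex quadratic function.

\medskip
\noindent{\bf Example 1.2} Conic programming. Here $g$ is linear and $f$ is the
indicator function of a product of nonnegative orthants, second-order cones and
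cones of positive semidefinite matrices.

\medskip
\noindent{\bf Example 1.3} Consensus optimization. Here $F=\sum_i f_i(x_i)$ and
the constraints are $x_i=x_j$, with local costs such as hinge, Huber or
least-squares losses.

\medskip
We measure optimality of a primal-dual pair by the KKT residual
\[
  \Res(x,\lambda)=\dist\big(0,\partial F(x)+A^T\lambda\big)+\|Ax-b\|,
\]
and write $\Omega=\{(x,\lambda):\Res(x,\lambda)=0\}$ for the set of KKT points.
The proximal augmented Lagrangian method (ALM) \cite{RockALM}, its linearized
version, and the alternating direction method of multipliers (ADMM) can all be
written as $z_{k+1}=Tz_k$. In a suitable Euclidean norm the operator $T$ is
\emph{averaged}: there is $\kappa>0$ with
\begin{equation}\label{avg}
  \|Tz-Tz'\|^2\le\|z-z'\|^2-\kappa\|(z-Tz)-(z'-Tz')\|^2,\qquad\forall z,z'.
\end{equation}
The residuals of these methods are controlled by $\|z_k-z_{k+1}\|$. This
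quantity is nonincreasing, so for any fixed point $\bar z$, summing \eqref{avg}
gives
\begin{equation}\label{sqrt}
  \|z_k-z_{k+1}\|\le\frac{\|z_0-\bar z\|}{\sqrt{\kappa(k+1)}}.
\end{equation}
The slow non-ergodic rate \eqref{sqrt} is one of the main motivations for
accelerated primal-dual methods. We ask whether it can actually occur on a fixed
problem of the kind above, and if not, what the true rate is.

\subsection{Related works}

Xu \cite{Xu} and He, Hu and Fang \cite{HHF} obtained $\cO(1/k^2)$ rates for the
objective residual and the feasibility violation of \eqref{prob} with accelerated
versions of the linearized ALM. In \cite{HHF} the subproblems may carry errors
with $\sum_k k\|\epsilon_k\|<+\infty$. Convergence of the iterates and
$o(1/k^2)$ rates for related methods were studied in \cite{BCN,HHXF}. These
methods keep the augmented term in the subproblem, with a growing weight, so an
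iteration is in general an optimization problem of its own.

For methods which use only the proximal map of $f$, the gradient of $g$ and
products with $A$ and $A^T$, Ouyang and Xu \cite{OX} proved a lower bound of
order $1/k$, on problems whose dimension grows with $k$. Non-ergodic rates
$\cO(1/k)$ or $o(1/k)$ are reached by adding inertia or an anchor
\cite{LiLin,TZ,Kim,Lieder,BN}. Condat, Sadiev and Richt\'arik \cite{CSR}
recently obtained $\cO(1/k^2)$ with such cheap iterations when the objective is
smooth and a lower bound on the nonzero singular values of $A$ is known.

For the unmodified methods, the estimate \eqref{sqrt} goes back to Br\'ezis and
Lions \cite{BL}. He and Yuan \cite{HY} proved it for ADMM; their $\cO(1/k)$ rate
refers to the squared residual. Davis and Yin \cite{DY} improved it to
$o(1/\sqrt k)$ and showed that the exponent is sharp in infinite dimension. The
finite-dimensional lower bounds in \cite{GY,GPDO} use a different problem for
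each $k$. On a fixed problem one can use a H\"older error bound
\begin{equation}\label{eb}
  \dist(z,\Fix T)\le c\|z-Tz\|^{\theta}.
\end{equation}
The case $\theta=1$ gives linear convergence. For $\theta<1$, the analysis of Li
and Mordukhovich \cite{LM} and of Borwein, Li and Tam \cite{BLT} gives
$\|z_k-z_\infty\|=\cO(k^{-\theta/(2(1-\theta))})$, and then \eqref{sqrt} yields
\begin{equation}\label{old}
  \|z_k-z_{k+1}\|=\cO\big(k^{-\frac{1}{2(1-\theta)}}\big).
\end{equation}
A semi-algebraic $T$ satisfies \eqref{eb} locally for some $\theta>0$. To our
knowledge, \eqref{old} is the best known rate for this class. Error bound
exponents can be very small, for instance for linear matrix inequalities
\cite{Sturm}, and then \eqref{old} is hardly better than \eqref{sqrt}. Park and
Ryu \cite{PR} reached the exponent $1/(1-\theta)$ by restarting an accelerated
proximal point method, under a growth condition which implies \eqref{eb}.

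For descent methods, semi-algebraicity gives finite length of the iterates
through the Kurdyka--\L ojasiewicz inequality \cite{Kurdyka,ABS}. That argument
needs a descent function whose slope is controlled by the step, and no such
function is available for a general averaged operator. Definable nonexpansive
maps were studied by Bolte, Gaubert and Vigeral \cite{BGV}, who proved
convergence of $T^kz/k$. For a power-bounded linear operator, the estimate
$\|T^k-T^{k+1}\|\le C/k$ characterizes Ritt operators \cite{NZ}.

\subsection{Primal-dual methods and main results}

We analyze two classical methods. Algorithm \ref{alg1} is the linearized ALM,
with errors $\epsilon_k$ introduced as in \cite{HHF}. For
$P=\frac1sId-\sigma A^TA$ with $\frac1s>\sigma\|A\|^2+\frac{L_g}2$, the augmented
term is linearized as well, and Step 1 becomes
\[
 x_{k+1}=\mathrm{prox}_{sf}\Big(x_k-s\big(\nabla g(x_k)
 +A^T(\lambda_k+\sigma(Ax_k-b))-\epsilon_k\big)\Big).
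\]
Algorithm \ref{alg2} is ADMM for the two-block problem
\begin{equation}\label{prob2}
  \min_{x,y}\quad F_1(x)+F_2(y),\quad s.t.\ Ax+By=b.
\end{equation}

\begin{algorithm}[ht]
\caption{Inexact linearized ALM for the problem \eqref{prob}}\label{alg1}
{\bf Initialization:} Take $x_0$, $\lambda_0$, $\sigma>0$ and a symmetric matrix
$P\succ\frac{L_g}{2}Id$.\\
\For{$k=0,1,\cdots$}{
{\bf Step 1:} $x_{k+1}=\argmin_x f(x)+\langle\nabla g(x_k)+A^T\lambda_k-\epsilon_k,x\rangle
 +\frac\sigma2\|Ax-b\|^2+\frac12\|x-x_k\|_P^2$.\\
{\bf Step 2:} $\lambda_{k+1}=\lambda_k+\sigma(Ax_{k+1}-b)$.}
\end{algorithm}

\begin{algorithm}[ht]
\caption{ADMM for the problem \eqref{prob2}}\label{alg2}
{\bf Initialization:} Take $y_0$, $\lambda_0$ and $\sigma>0$.\\
\For{$k=0,1,\cdots$}{
{\bf Step 1:} $x_{k+1}\in\argmin_x F_1(x)+\langle\lambda_k,Ax\rangle+\frac\sigma2\|Ax+By_k-b\|^2$.\\
{\bf Step 2:} $y_{k+1}\in\argmin_y F_2(y)+\langle\lambda_k,By\rangle+\frac\sigma2\|Ax_{k+1}+By-b\|^2$.\\
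{\bf Step 3:} $\lambda_{k+1}=\lambda_k+\sigma(Ax_{k+1}+By_{k+1}-b)$.}
\end{algorithm}

Our main result, Theorem \ref{th:main}, replaces \eqref{sqrt} by
\[
  \|z_k-z_{k+1}\|\le\frac{C\|z_0-\bar z\|}{k+1}\qquad\text{for all $z_0$ and all $k\ge0$},
\]
whenever $T$ is semi-algebraic. Up to the constant, this is the guarantee of the
optimal accelerated methods \cite{Kim,Lieder}. Theorem \ref{th:rate} deduces that
the iterates have finite length and that the exponent in \eqref{old} doubles.
Thus the plain iteration has the rate of the restarted accelerated method, and it
does not need to know $\theta$. Theorem \ref{th:omin} gives $\cO(\log^2k/k)$ in
any o-minimal structure, which covers exponential and logarithmic data. Theorems
\ref{th:alm} and \ref{th:admm} state the consequences for the two algorithms.

The constant $C$ depends on the problem, as it must in view of \cite{GY}, and
our proof does not estimate it. The rate $\cO(1/k^2)$ is obtained when
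$\theta\ge1/2$. It can fail for smaller $\theta$.

\subsection{Outline}
Section 2 proves the results for averaged operators and applies them to
Algorithms \ref{alg1} and \ref{alg2}. Section 3 gives two examples which show
that the results are sharp. Section 4 concludes.

\section{Convergence analysis}

An orbit which keeps its speed for a long time in a bounded region has to turn.
Fast turning is damped by \eqref{avg}, so the orbit must rotate slowly and almost
without dissipation. If a semi-algebraic operator had arbitrarily slow rotations
of this kind, they could be arranged in a smooth one-parameter family. We show
that monotonicity prevents the frequency from changing along such a family.

We use the following standard facts; see \cite{BCR,vdD,vdDM}.
\begin{itemize}
\item[(S1)] A set defined by a first-order formula in semi-algebraic sets is
semi-algebraic. In particular, suprema, derivatives and minimizer sets of
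semi-algebraic data are semi-algebraic. A semi-algebraic subset of $\R$ is a
finite union of points and intervals.
\item[(S2)] A semi-algebraic family of nonempty sets has a semi-algebraic
selection.
\item[(S3)] Let $\varphi(\pi,\cdot)$ be a semi-algebraic family of real functions
on intervals. There are $N$ and a semi-algebraic family of sets $\cB(\pi)$ with
at most $N$ points, such that $\varphi(\pi,\cdot)$ is $C^2$ and monotone on each
interval of the complement of $\cB(\pi)$.
\item[(S4)] For small $\varepsilon>0$, a semi-algebraic function
$\varphi(\varepsilon)$ is either zero or a convergent Puiseux series with a
leading term $c\varepsilon^a$, $c\neq0$. The series can be differentiated term by
term. In particular, $\varphi\to0$ implies $\varphi=\cO(\varepsilon^\delta)$ for
some $\delta>0$.
\item[(S5)] (\L ojasiewicz inequality) If $T$ is continuous and semi-algebraic and
$\Fix T\ne\emptyset$, then on every ball \eqref{eb} holds for some $c>0$ and
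$\theta\in(0,1)$.
\end{itemize}
Facts (S1)--(S3) remain true for the definable sets of any o-minimal structure on
the real field.

Let $T:\R^d\to\R^d$ satisfy \eqref{avg} and have a fixed point $\bar z$. After an
affine change of variables, we assume in Lemmas \ref{le:orbit}--\ref{le:few} that
$\bar z=0$ and that the norm is the standard one. Put $G=Id-T$. This map is
$2$-Lipschitz, and its graph $\cM$ contains $(0,0)$ and is monotone:
\[
  \langle q-q',p-p'\rangle\ge0,\qquad\forall(p,q),(p',q')\in\cM.
\]
Given $v>0$ and $0<r\le R$, an \emph{$(R,v,r)$-triple} $\tau$ consists of three
points $(p_i,q_i)\in\cM$, $i=0,1,2$, with
\[
  \|p_0\|\le R,\qquad\|p_i-p_0\|\le r,\qquad\|q_i\|\le v.
\]
Such triples exist, since all three points may be $(0,0)$. The numbers $R,v,r$
are regarded as part of $\tau$. We define the \emph{rotation} and the
\emph{dissipation} of $\tau$ by
\[
  w(\tau)=\frac{\langle q_1-q_0,p_2-p_0\rangle}{rv}\in[-2,2],\qquad
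  D(\tau)=\frac{R}{r^2v}\sum_{i<j}\langle q_i-q_j,p_i-p_j\rangle\ge0.
\]
We also write
\begin{equation}\label{norm}
  p_i=R\xi+rX_i\quad(X_0=0),\qquad q_i=vU_i,\qquad
  \Phi=(\xi,X_1,X_2,U_0,U_1,U_2).
\end{equation}
The norm of such a six-tuple is the largest of the six Euclidean norms, so
$\|\Phi\|\le1$.

The first lemma bounds the speed of an orbit by its rotation on all dyadic time
scales.

\begin{lemma}\label{le:orbit}
Let $\|z_0\|\le\rho$ and $\|Gz_0\|\le v$, where $0<v\le2\rho$. Put $z_k=T^kz_0$,
$u_k=Gz_k$, $R=64\rho$ and $J=\lfloor\log_2(R/v)\rfloor$. For $0\le j<J$ and
$\ell=2^j$, the points
\[
 (p_0,q_0)=(z_{k+\ell},u_{k+\ell}),\quad(p_1,q_1)=(z_k,u_k),\quad
 (p_2,q_2)=(z_{k+2\ell},u_{k+2\ell})
\]
form an $(R,v,2^jv)$-triple $\tau_k^j$. For $K\ge1$, the averages
$W_j=\frac1K\sum_{k=0}^{K-1}|w(\tau^j_k)|$ and
$D_j=\frac1K\sum_{k=0}^{K-1}D(\tau^j_k)$ satisfy
\begin{equation}\label{orb1}
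  W_j\le\frac{2^j}{\sqrt{\kappa K}},\qquad
  D_j\le\frac{3(1+\kappa^{-1})R}{Kv},
\end{equation}
and
\begin{equation}\label{orb2}
  \frac{\|u_K\|^2}{v^2}\le\frac1{16}+\frac{R}{Kv}+\frac12\sum_{j=0}^{J-1}W_j.
\end{equation}
\end{lemma}

\begin{proof}
Since $T$ is nonexpansive, $\|z_k\|\le\rho$ and $\|u_{k+1}\|\le\|u_k\|\le v$.
Hence $\|z_k-z_{k+\ell}\|\le\ell v$, and $\tau_k^j$ is a triple as claimed.

For any $\ell\ge1$, set $\delta_k=z_k-z_{k+\ell}$ and $\gamma_k=u_k-u_{k+\ell}$.
Then $\delta_{k+1}=\delta_k-\gamma_k$, so
\[
 2\langle\gamma_k,\delta_k\rangle=\|\delta_k\|^2-\|\delta_{k+1}\|^2+\|\gamma_k\|^2,
\]
while \eqref{avg} gives $\kappa\|\gamma_k\|^2\le\|\delta_k\|^2-\|\delta_{k+1}\|^2$.
Summation yields
\begin{equation}\label{orb3}
  \sum_{k\ge0}\|\gamma_k\|^2\le\frac{\ell^2v^2}{\kappa},\qquad
  \sum_{k\ge0}\langle\gamma_k,\delta_k\rangle\le\frac{1+\kappa^{-1}}{2}\ell^2v^2.
\end{equation}
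As $|w(\tau_k^j)|\le\|\gamma_k\|/v$, the bound on $W_j$ follows from the
Cauchy--Schwarz inequality. The three nonnegative terms in $D(\tau_k^j)$ have
lags $\ell,\ell,2\ell$, so \eqref{orb3} also gives the bound on $D_j$.

Next, define
\[
  a_k^{\ell}=\frac{\langle u_k,z_k-z_{k+\ell}\rangle}{\ell v^2}\in[-1,1],\qquad
  a(\ell)=\frac1K\sum_{k=0}^{K-1}a_k^\ell.
\]
We have $a(1)\ge\|u_K\|^2/v^2$ and $a(2^J)\le2\rho/(2^Jv)\le4\rho/R=1/16$. For
$\ell=2^j$, splitting $z_k-z_{k+2\ell}$ at $z_{k+\ell}$ gives
\[
  2a_k^{2\ell}=a_k^\ell+a_{k+\ell}^\ell-w(\tau_k^j).
\]
Since $|\sum_{k=0}^{K-1}(a_{k+\ell}^\ell-a_k^\ell)|\le2\ell$, we obtain
$a(\ell)-a(2\ell)\le\ell/K+W_j/2$. Summing over $j<J$ and using $2^J\le R/v$
proves \eqref{orb2}.
\end{proof}

The ratio $v/r$ plays the role of a frequency. The next lemma says that if this
ratio changes along a smooth family of triples, then rotation forces dissipation.
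It is a finite analogue of the identity behind Korn's inequality, by which the
symmetric part of a Jacobian determines the variation of its skew part.

\begin{lemma}\label{le:curve}
Let $\tau(t)$, $t\in[-1,1]$, be $(R(t),v(t),r(t))$-triples, with all data of class
$C^2$ in $t$. Suppose that, for some $H>0$ and all $i$ and $t$,
\begin{equation}\label{Hbound}
  \|p_i'(t)\|,\ \|p_i''(t)\|\le HR(0),\qquad\|q_i'(t)\|,\ \|q_i''(t)\|\le Hv(0).
\end{equation}
Then at $t=0$, with $\alpha=r'/r$ and $\beta=v'/v$,
\begin{equation}\label{curve}
  |\beta-\alpha|\,|w|\le9\sqrt{H(1+H)D}+(6+|\alpha|)\frac rRD+4\|\Phi'\|.
\end{equation}
\end{lemma}

\begin{proof}
Quantities without an argument are evaluated at $t=0$. By monotonicity,
\[
  \psi_{ij}(t):=\langle q_i(t)-q_j(0),\,p_i(t)-p_j(0)\rangle\ge0,
\]
and $\psi_{ij}(0)\le Dr^2v/R$. From \eqref{Hbound} we get
$\|p_i(t)-p_j(0)\|\le(2+H)R$ and $\|q_i(t)-q_j(0)\|\le(2+H)v$. Therefore
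\[
  |\psi_{ij}''(t)|\le\big(2H(2+H)+2H^2\big)Rv=4H(1+H)Rv=:L.
\]
We use the classical estimate for the derivative of a nonnegative function. If
$\psi\ge0$ and $|\psi''|\le L$ on $[-1,1]$, Taylor's formula at $\pm t$ gives
$|\psi'(0)|\le\psi(0)/t+Lt/2$ for $0<t\le1$. Minimizing over $t$ gives
$|\psi'(0)|\le\sqrt{2L\psi(0)}+2\psi(0)$. Hence
\begin{equation}\label{cur1}
  |\psi_{ij}'(0)|\le rv\Big(3\sqrt{H(1+H)D}+2\frac rRD\Big).
\end{equation}

On the other hand,
$\psi_{ij}'(0)=\langle q_i',p_i-p_j\rangle+\langle q_i-q_j,p_i'\rangle$. Put
$\tilde w=\langle U_2-U_0,X_1\rangle$, and note that
$w=\langle U_1-U_0,X_2\rangle$. Then
\begin{align}
  \psi_{10}'(0)-\psi_{12}'(0)+\psi_{02}'(0)
  &=\langle(q_1-q_0)',p_2-p_0\rangle+\langle q_2-q_0,(p_1-p_0)'\rangle\nonumber\\
  &=rv\big(\beta w+\alpha\tilde w+\langle U_1'-U_0',X_2\rangle
    +\langle U_2-U_0,X_1'\rangle\big).\label{cur2}
\end{align}
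The last two inner products are each at most $2\|\Phi'\|$ in absolute value.
Finally,
\[
  rv(w+\tilde w)=\psi_{10}(0)+\psi_{20}(0)-\psi_{12}(0),
\]
so $|w+\tilde w|\le Dr/R$. Writing
$\beta w+\alpha\tilde w=(\beta-\alpha)w+\alpha(w+\tilde w)$ in \eqref{cur2} and
using \eqref{cur1} three times, we obtain \eqref{curve}.
\end{proof}

We now use semi-algebraicity. For $0<\varepsilon\le1$, $v>0$ and $0<r\le R$,
define
\begin{equation}\label{hdef}
  h_\varepsilon(R,v,r)=\sup\Big\{\frac{|w(\tau)|}{1+D(\tau)/\varepsilon}:
  \ \tau\text{ is an $(R,v,r)$-triple}\Big\}\in[0,2].
\end{equation}
If $T$ is semi-algebraic, this is a semi-algebraic function of
$(\varepsilon,R,v,r)$. We first show that it is small at all low frequencies.

\begin{lemma}\label{le:small}
Suppose that $T$ is semi-algebraic. Then
\[
  \eta(\varepsilon):=\sup\{h_\varepsilon(R,v,r):\ 0<v/\varepsilon\le r\le R\}\to0
  \qquad\text{as }\varepsilon\downarrow0.
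\]
\end{lemma}

\begin{proof}
Otherwise, by (S1), there is $\eta_0>0$ such that $\eta(\varepsilon)>\eta_0$ for
all small $\varepsilon$. By (S2) we can choose $R,v,r$ and an $(R,v,r)$-triple,
all semi-algebraic in $\varepsilon$, with $v/r\le\varepsilon$ and
$|w|\ge\eta_0(1+D/\varepsilon)$. In particular,
\[
  |w|\ge\eta_0,\qquad D\le2\varepsilon/\eta_0.
\]
Apply Lemma \ref{le:curve} to the family $t\mapsto\tau(\varepsilon e^t)$, and let
$\varepsilon\downarrow0$. By (S4), the functions $R,v,r$ at $\varepsilon e^t$ and
their first two derivatives in $t$ are $\cO(R(\varepsilon))$,
$\cO(v(\varepsilon))$ and $\cO(r(\varepsilon))$ respectively, uniformly for
$|t|\le1$. Since $\Phi$ is bounded, its Puiseux series has no negative powers, so
$\Phi'$ and $\Phi''$ tend to $0$. In view of \eqref{norm} and $r\le R$, condition
\eqref{Hbound} holds with $H$ independent of $\varepsilon$.

The numbers $\alpha$ and $\beta$ tend to the leading exponents of $r$ and $v$.
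As $v/r\le\varepsilon$, we have $\lim(\beta-\alpha)\ge1$. The right side of
\eqref{curve} tends to $0$, so $w\to0$. This contradicts $|w|\ge\eta_0$.
\end{proof}

The number of scales in \eqref{orb2} is unbounded, so Lemma \ref{le:small} is not
enough. The next lemma shows that only boundedly many scales matter.

\begin{lemma}\label{le:few}
Suppose that $T$ is semi-algebraic. There are $N$, $C_0$ and $\delta>0$ with the
following property. For all $\varepsilon\in(0,1]$ and $R,v>0$, there is a nonempty
set $\cB\subset(0,R]$ of at most $N$ points such that
\[
  h_\varepsilon(R,v,r)\le C_0\max_{\zeta\in\cB}\,
  \min\Big\{\frac r\zeta,\frac\zeta r\Big\}^{\delta},\qquad\forall r\in(0,R].
\]
\end{lemma}

\begin{proof}
By (S2), choose an $(R,v,r)$-triple, semi-algebraic in $(\varepsilon,R,v,r)$,
which attains at least half of the supremum in \eqref{hdef}. Let $\Phi$ be its
normalized data, and let $\partial=r\frac{d}{dr}$. Apply (S3) successively to the
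coordinates of $\Phi$, $\partial\Phi$ and $\partial^2\Phi$. We obtain a
semi-algebraic family of sets $\cB=\cB(\varepsilon,R,v)$ with at most $N$ points,
one of which is $R$. On each interval of $(0,R]\setminus\cB$, the map $\Phi$ is
$C^2$ in $r$, and all coordinates of $\partial\Phi$ and $\partial^2\Phi$ are
monotone.

Fix $r$ with $\Delta:=\min_{\zeta\in\cB}|\log(r/\zeta)|\ge4$. Consider the chosen
triples at $re^t$, $|t|<\Delta$, with $\varepsilon,R,v$ fixed. If a convex or
concave function is bounded in absolute value by $a$ on an interval, its
derivative is bounded by $2a/l$ at distance at least $l$ from the endpoints.
Applying this twice to a coordinate $\varphi(t)$ of $\Phi$, we get
\[
  |\varphi'(t)|\le4/\Delta\quad(|t|\le\Delta/2),\qquad
  |\varphi''(t)|\le32/\Delta^2\quad(|t|\le\Delta/4).
\]
Since $R\in\cB$, we also have $r/R\le e^{-\Delta}\le1/\Delta$. Hence, by
\eqref{norm}, condition \eqref{Hbound} holds with $H=c_1/\Delta$. Here and below,
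$c_1,c_2,c_3$ depend only on $d$. Lemma \ref{le:curve} with $\alpha=1$ and
$\beta=0$ gives
\[
  |w|\le c_2\Big(\sqrt{\frac D\Delta}+\frac{D+1}{\Delta}\Big)
  \le\frac{c_3(1+D)}{\sqrt\Delta}.
\]
As $\varepsilon\le1$, the choice of the triple implies
$h_\varepsilon(R,v,r)\le2c_3/\sqrt\Delta$.

For $t\in(0,1]$, let $\chi(t)$ be the supremum of $h_\varepsilon(R,v,r)$ over all
$(\varepsilon,R,v,r)$ such that $\min\{r/\zeta,\zeta/r\}\le t$ for every
$\zeta\in\cB(\varepsilon,R,v)$. This function is semi-algebraic and at most $2$,
and we have just shown that $\chi(t)\to0$ as $t\downarrow0$. By (S4),
$\chi(t)\le C_0t^\delta$ on $(0,1]$ for some $C_0$ and $\delta>0$. This is the
assertion.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $T:\R^d\to\R^d$ be semi-algebraic and averaged, and let $\bar z\in\Fix T$.
There is a constant $C=C(T,\bar z)$ such that
\[
  \|T^kz-T^{k+1}z\|\le\frac{C\|z-\bar z\|}{k+1},\qquad\forall z\in\R^d,\ k\ge0.
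\]
\end{theorem}

\begin{proof}
Assume $\bar z=0$. By Lemmas \ref{le:small} and \ref{le:few}, for all $R,v>0$,
\begin{equation}\label{main1}
  \sum_{j:\ 1/\varepsilon\le2^j\le R/v}h_\varepsilon(R,v,2^jv)
  \le2N\sum_{i=0}^{\infty}\min\{\eta(\varepsilon),C_02^{-i\delta}\}.
\end{equation}
Indeed, on each side of a point $\zeta\in\cB$, the numbers
$\min\{2^jv/\zeta,\zeta/(2^jv)\}$ are bounded successively by
$1,\frac12,\frac14,\dots$. The right side of \eqref{main1} tends to $0$ as
$\varepsilon\downarrow0$, by dominated convergence. Fix $\varepsilon$ for which it
is at most $1/16$, and set
\[
  \Lambda_0=\max\Big\{16,\ \frac{3(1+\kappa^{-1})}{\varepsilon},\
  \frac{256}{\kappa\varepsilon^2}\Big\}.
\]

In the setting of Lemma \ref{le:orbit}, take $K=\lceil\Lambda_0R/v\rceil$. Then
$K\ge\Lambda_0$ and $R/(Kv)\le1/16$. By \eqref{orb1},
\[
  \frac12\sum_{j<J,\ 2^j<1/\varepsilon}W_j\le\frac1{\varepsilon\sqrt{\kappa K}}\le\frac1{16}.
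\]
Also $D_j\le\varepsilon$, so \eqref{hdef} gives
$W_j\le2h_\varepsilon(R,v,2^jv)$. By \eqref{main1}, the remaining terms of
$\frac12\sum_jW_j$ add up to at most $1/16$. Hence \eqref{orb2} yields
$\|u_K\|\le v/2$. With $\Lambda=128\Lambda_0$, we have proved that
\begin{equation}\label{halve}
  \|z\|\le\rho,\quad\|Gz\|\le v\le2\rho\quad\Longrightarrow\quad
  \|GT^Kz\|\le v/2\ \text{ for some }K\le\Lambda\rho/v.
\end{equation}

Let $\rho=\|z\|>0$. Then $\|Gz\|\le2\rho$, and the orbit of $z$ stays in the ball
of radius $\rho$. Apply \eqref{halve} successively with $v=2\rho,\rho,\rho/2,\dots$.
This gives $\|GT^kz\|\le2^{1-i}\rho$ whenever $k\ge2^{i-1}\Lambda$ and $i\ge1$.
For $k\ge\Lambda$, choose $i$ with $2^{i-1}\Lambda\le k<2^i\Lambda$ to obtain
$\|GT^kz\|\le2\Lambda\rho/k$. For $k<\Lambda$, use $\|GT^kz\|\le2\rho$. The theorem
follows with $C=4\Lambda$.
\end{proof}

Since the constant does not depend on the initial point, Theorem \ref{th:main}
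can be applied anew at every iterate. This has the effect of a restart, and it
also allows errors.

\begin{theorem}\label{th:rate}
Let $T$ be semi-algebraic and averaged, with $\Fix T\ne\emptyset$. Let
$z_{k+1}=Tz_k+e_k$, where $\sum_kk\|e_k\|<+\infty$.
\begin{itemize}
\item[(i)] The sequence converges to some $z_\infty\in\Fix T$, and
\[
  \sum_{k\ge0}\|z_{k+1}-z_k\|<+\infty,\qquad\|z_{k+1}-z_k\|=o(1/k).
\]
\item[(ii)] Let $\theta\in(0,1)$ be such that \eqref{eb} holds near $z_\infty$.
If $\sum_kk^{1/(1-\theta)}\|e_k\|<+\infty$, then
\[
  \|z_{k+1}-z_k\|=\cO\big(k^{-\frac1{1-\theta}}\big),\qquad
  \|z_k-z_\infty\|=\cO\big(k^{-\frac\theta{1-\theta}}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $E_k=\sum_{j\ge k}\|e_j\|$ and $\nu_k=\|Gz_k\|+2E_k$. Then $kE_k\to0$,
$\sum_kE_k<+\infty$ and $\|z_{k+1}-z_k\|\le\nu_k$. Since $T$ is nonexpansive and
$G$ is $2$-Lipschitz, the sequences $\nu_k$ and $\|z_k-\bar z\|+E_k$ are
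nonincreasing for every $\bar z\in\Fix T$. Moreover,
$\|z_{2k}-T^kz_k\|\le E_k-E_{2k}$. Theorem \ref{th:main} therefore gives
\begin{equation}\label{rate1}
  \nu_{2k}\le\frac{C(T,\bar z)\|z_k-\bar z\|}{k}+2E_k,\qquad k\ge1.
\end{equation}
Thus $(z_k)$ is bounded and $\nu_k\to0$. A cluster point $z_\infty$ is a fixed
point, and the monotonicity of $\|z_k-z_\infty\|+E_k$ shows that
$z_k\to z_\infty$. Taking $\bar z=z_\infty$ in \eqref{rate1}, we get
$\nu_k=o(1/k)$.

By (S5), \eqref{eb} holds near $z_\infty$ for some $\theta\in(0,1)$. If $\bar z$ is
a fixed point nearest to $z_k$, then
$\|z_\infty-\bar z\|\le\|z_k-\bar z\|+E_k$. Hence, for large $k$ and any such
$\theta$,
\begin{equation}\label{rate2}
  \|z_k-z_\infty\|\le2\dist(z_k,\Fix T)+E_k\le c'\nu_k^\theta,\qquad
  \nu_{2k}\le\frac{c''\nu_k^\theta}{k}+2E_k.
\end{equation}
In particular $\nu_{2k}\le\cO(k^{-1-\theta})+2E_k$, so $\sum_k\nu_k<+\infty$. This
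proves (i).

For (ii), let $\gamma=1/(1-\theta)$ and $a_i=2^{i\gamma}\nu_{2^i}$. Since
$k^\gamma E_k$ is bounded and $\gamma-1-\gamma\theta=0$, \eqref{rate2} gives
$a_{i+1}\le c'''(a_i^\theta+1)$ for large $i$. As $\theta<1$, the sequence $(a_i)$
is bounded. So $\nu_k=\cO(k^{-\gamma})$, and \eqref{rate2} gives the bound on
$\|z_k-z_\infty\|$.
\end{proof}

Problems involving the entropy or the exponential cone are not semi-algebraic,
but they are definable in an o-minimal structure \cite{vdDM}. For them we lose
only a logarithmic factor from the rate $1/k$.

\begin{theorem}\label{th:omin}
Let $T$ be averaged and definable in an o-minimal structure on the real field,
with $\Fix T\neq\emptyset$. Then $\|T^kz-T^{k+1}z\|=\cO(\log^2k/k)$, uniformly for
$z$ in bounded sets.
\end{theorem}

\begin{proof}
Assume $T0=0$, fix $\rho>0$ and put $R=64\rho$. For small $v$, let $\tilde h(v)\ge0$
be the supremum of $|w|-450\sqrt D$ over all $(R,v,r)$-triples with
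$v^{2/3}\le r\le R$. We claim that
\begin{equation}\label{om1}
  \tilde h(v)=o\big(1/\log(1/v)\big)\qquad\text{as }v\downarrow0.
\end{equation}
Choose $r$ and a triple, definable in $v$, attaining at least half of the
supremum. Let primes denote derivatives with respect to $\log v$. If $\varphi$ is
bounded and definable, then $\varphi$ and $\varphi'$ are monotone for small $v$. So
$\varphi'$ is monotone and integrable in $\log v$, which forces
$\varphi'=o(1/\log(1/v))$. This applies to the coordinates of $\Phi$, and then to
those of $\Phi'$. The definable function $\alpha=r'/r$ has a limit, which lies in
$[0,\frac23]$ because $v^{2/3}\le r\le R$. Hence $\alpha'\to0$ as well.

For small $v$ we thus have $|r'|,|r''|\le R$, $\|\Phi'\|,\|\Phi''\|\le1$ and
$|\alpha|\le\frac34$. Lemma \ref{le:curve} applies to $t\mapsto\tau(ve^t)$ with
$H=11$ and $\beta=1$. If $D\le1$, it gives $|w|\le450\sqrt D+16\|\Phi'\|$. If
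$D>1$, this inequality is trivial. This proves \eqref{om1}.

In \eqref{orb2}, use the first bound of \eqref{orb1} when $2^j<v^{-1/3}$, and
$W_j\le\tilde h(v)+450\sqrt{D_j}$ otherwise. We obtain
\[
  \frac{\|u_K\|^2}{v^2}\le\frac1{16}+\frac R{Kv}+\frac{v^{-1/3}}{\sqrt{\kappa K}}
  +\frac{J\tilde h(v)}2+225J\sqrt{\frac{3(1+\kappa^{-1})R}{Kv}}.
\]
Take $K=\lceil\Lambda_1J^2R/v\rceil$, with $\Lambda_1$ so large that the last term
is at most $1/16$. The three middle terms tend to $0$ with $v$. So there is
$v_0>0$ such that, in the ball of radius $\rho$, a residual bound $v\le v_0$ is
halved in $\cO(v^{-1}\log^2(1/v))$ steps. By \eqref{sqrt}, the bound $v_0$ is
reached in a fixed number of steps. Summing over dyadic values, the residual is
at most $v$ after $\cO(v^{-1}\log^2(1/v))$ steps, which is the assertion.
\end{proof}

We turn to Algorithm \ref{alg1}, under the following assumption.

\medskip
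{\bf Assumption (H):} The functions $f$ and $g$ in \eqref{prob} are
semi-algebraic, and $\Omega\ne\emptyset$.

\begin{theorem}\label{th:alm}
Suppose that Assumption (H) holds. Let $z_k=(x_k,\lambda_k)$ be generated by
Algorithm \ref{alg1}, and let $z^*=(x^*,\lambda^*)\in\Omega$.
\begin{itemize}
\item[(i)] If $\epsilon_k\equiv0$, there is $C$, independent of $z_0$, such that for
all $k\ge1$,
\[
  \Res(z_k)\le\frac{C\|z_0-z^*\|}{k},\qquad
  |F(x_k)-F(x^*)|\le\frac{C\|z_0-z^*\|(\|\lambda^*\|+\|z_0-z^*\|)}{k}.
\]
\item[(ii)] If $\sum_kk\|\epsilon_k\|<+\infty$, then $(z_k)$ has finite length and
converges to some $z_\infty\in\Omega$, and
$\Res(z_k)+|F(x_k)-F(x^*)|=o(1/k)$.
\item[(iii)] In the setting of (ii), there is $\theta\in(0,1)$ such that
$\dist(z,\Omega)\le c\,\Res(z)^\theta$ near $z_\infty$. For any such $\theta$, if
$\sum_kk^{1/(1-\theta)}\|\epsilon_k\|<+\infty$, then
\[
  \Res(z_k)+|F(x_k)-F(x^*)|=\cO\big(k^{-\frac1{1-\theta}}\big),\qquad
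  \|z_k-z_\infty\|=\cO\big(k^{-\frac\theta{1-\theta}}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $T(x,\lambda)=(x^+,\lambda^+)$ be one exact iteration. It is characterized by
\begin{equation}\label{alm1}
  P(x-x^+)-\nabla g(x)-A^T\lambda^+\in\partial f(x^+),\qquad
  \lambda^+-\lambda=\sigma(Ax^+-b).
\end{equation}
Thus $\Fix T=\Omega$, and $T$ is semi-algebraic by (S1). We use the norm
$\|z\|_*^2=\|x\|_P^2+\|\lambda\|^2/\sigma$, where $\|x\|_P^2=x^TPx$. Let $\Delta$
denote the difference between the quantities belonging to two inputs. The
monotonicity of $\partial f$ and the cocoercivity of $\nabla g$ give
\[
  \langle\Delta z-\Delta z^+,\Delta z^+\rangle_*
  \ge\langle\Delta\nabla g(x),\Delta x^+\rangle
  \ge-\frac{L_g}4\|\Delta x-\Delta x^+\|^2.
\]
Hence \eqref{avg} holds in this norm with
$\kappa=1-L_g/(2\lambda_{\min}(P))>0$.

Below, $c_1,c_2,c_3$ depend only on $P,A,\sigma,L_g$. The subproblem is strongly
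convex, so its solution is Lipschitz in $\epsilon_k$. Therefore
$z_{k+1}=Tz_k+e_k$ with $\|e_k\|\le c_1\|\epsilon_k\|$. Its optimality condition
shows that
\[
  P(x_k-x_{k+1})+\nabla g(x_{k+1})-\nabla g(x_k)+\epsilon_k
  \in\partial F(x_{k+1})+A^T\lambda_{k+1},
\]
and so
\begin{equation}\label{alm2}
  \Res(z_{k+1})\le c_2(\|z_{k+1}-z_k\|+\|\epsilon_k\|).
\end{equation}
For any $\xi\in\partial F(x)+A^T\lambda$, convexity gives
\[
  -\langle\lambda^*,Ax-b\rangle\le F(x)-F(x^*)
  \le\langle\xi,x-x^*\rangle-\langle\lambda,Ax-b\rangle.
\]
Consequently $|F(x)-F(x^*)|\le(\|\lambda^*\|+\|z-z^*\|)\Res(z)$. Together with
\eqref{alm2}, Theorems \ref{th:main} and \ref{th:rate} now give (i) and (ii).

For (iii), it suffices to show that the error bounds for $\Res$ and for $T$ are
equivalent near $z_\infty$. By \eqref{alm2}, $\Res(Tz)\le c_2\|z-Tz\|$. Since
$\dist(z,\Omega)\le\|z-Tz\|+\dist(Tz,\Omega)$, the bound for $\Res$ implies
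\eqref{eb}. Conversely, if $\xi\in\partial F(x)+A^T\lambda$, then $x$ itself solves
the subproblem at $(x,\lambda)$ with error $\xi+\sigma A^T(Ax-b)$. Hence
$\|z-Tz\|\le c_3\Res(z)$, and \eqref{eb} implies the bound for $\Res$. Now apply
(S5) and Theorem \ref{th:rate}(ii).
\end{proof}

For Algorithm \ref{alg2} we use the sum of the primal and dual residuals,
\[
  \Res_k=\|Ax_k+By_k-b\|+\|B(y_k-y_{k-1})\|.
\]

\begin{theorem}\label{th:admm}
Let $F_1,F_2$ be proper, closed, convex and semi-algebraic, and let
$(x^*,y^*,\lambda^*)$ be a KKT point of \eqref{prob2}. Suppose that
$F_1+\frac\sigma2\|A\cdot-c\|^2$ and $F_2+\frac\sigma2\|B\cdot-c\|^2$ attain their
minima for every $c\in\R^m$. Then $z_k=\lambda_k-\sigma By_k$, $k\ge1$, is an orbit
of a semi-algebraic averaged operator $T$ with the fixed point
$z^*=\lambda^*-\sigma By^*$. Moreover:
\begin{itemize}
\item[(i)] $\Res_k\le C\|z_1-z^*\|/(k-1)$ for all $k\ge2$, with $C$ independent of
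the initial point.
\item[(ii)] The sequence $(By_k,\lambda_k)$ has finite length. If $\theta\in(0,1)$
is such that \eqref{eb} holds near $\lim z_k$, then
\[
  \Res_k+|F_1(x_k)+F_2(y_k)-F_1(x^*)-F_2(y^*)|=\cO\big(k^{-\frac1{1-\theta}}\big).
\]
Such a $\theta$ always exists.
\end{itemize}
\end{theorem}

\begin{proof}
We recall the Douglas--Rachford form of ADMM. Given $z$, the solvability
assumption provides $y$ and $x$ such that
\[
  \lambda=z+\sigma By,\quad-B^T\lambda\in\partial F_2(y),\qquad
  \mu=\lambda+\sigma(Ax+By-b),\quad-A^T\mu\in\partial F_1(x).
\]
Set $z^+=\lambda+\sigma(Ax-b)$. For two such collections,
\[
  \langle\Delta z-\Delta z^+,\Delta z^+\rangle
  =-\sigma\langle A\Delta x,\Delta\mu\rangle-\sigma\langle B\Delta y,\Delta\lambda\rangle\ge0.
\]
So $Tz=z^+$ is well defined and satisfies \eqref{avg} with $\kappa=1$. It is
semi-algebraic by (S1). The optimality conditions give $Tz^*=z^*$ and
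$Tz_k=z_{k+1}$ for $k\ge1$. Since $\langle B\Delta y,\Delta\lambda\rangle\le0$, we
also have
\[
  \|\Delta\lambda\|^2+\sigma^2\|B\Delta y\|^2\le\|\Delta z\|^2.
\]
Thus $\sigma\Res_k\le\sqrt2\|z_k-z_{k-1}\|$ for $k\ge2$. Theorems \ref{th:main} and
\ref{th:rate} give all the claims except the one on the objective.

Put $\mu_k=\lambda_k+\sigma B(y_{k-1}-y_k)$, so that
$-A^T\mu_k\in\partial F_1(x_k)$. By convexity, the objective residual lies between
\[
  -\langle\lambda^*,Ax_k+By_k-b\rangle\quad\text{and}\quad
  -\langle\mu_k,Ax_k+By_k-b\rangle+\langle\mu_k-\lambda_k,B(y_k-y^*)\rangle.
\]
Both expressions are $\cO(\Res_k)$, because $(By_k,\lambda_k)$ is bounded.
\end{proof}

\begin{remark}
Theorems \ref{th:alm} and \ref{th:admm} need no strong convexity, uniqueness,
strict complementarity or nondegeneracy. Theorems \ref{th:main}--\ref{th:omin}
apply equally to any method with constant parameters whose iteration is averaged
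in a Euclidean norm. Under the usual strict step-size conditions, this includes
the proximal point, Douglas--Rachford, Chambolle--Pock, Condat--V\~u and
Davis--Yin methods; see \cite{CKCH}. It also includes cyclic projections onto
convex sets, whenever the composition has a fixed point.
\end{remark}

\begin{remark}
The constant in Theorem \ref{th:main} cannot be bounded in terms of $d$, $\kappa$
and the degrees of the defining polynomials. Let $S$ be a rotation of the plane by
a right angle and $T=(Id+\omega S)^{-1}$, as in \cite{GY}. Then
$\|T^kz-T^{k+1}z\|=\omega(1+\omega^2)^{-(k+1)/2}\|z\|$, so $C$ is of order
$1/\omega$ as $\omega\downarrow0$. There is thus no conflict with the lower bounds
of \cite{OX,GY,GPDO}.
\end{remark}

\section{Sharpness examples}

\subsection{The exponent is attained}

\begin{proposition}\label{pr:exact}
For every rational $\theta\in(0,1)$, there is a semi-algebraic problem
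\eqref{prob} with $n=m=1$ and error bound exponent $\theta$, on which Algorithm
\ref{alg1} generates a sequence such that $\|Ax_k-b\|$ and $F(x_k)-F(x^*)$ are both
of exact order $k^{-1/(1-\theta)}$.
\end{proposition}

\begin{proof}
Minimize $f(x)=x+|x|^{1+\theta}/(1+\theta)$ subject to $x=0$, with $g=0$. The KKT
point is $(0,-1)$. Put $\mu=-\lambda-1$ and
$\varphi(x)=\mathrm{sign}(x)|x|^\theta$. Then $\Res=|\varphi(x)-\mu|+|x|$, so
$|x|+|\mu|\le\Res+\Res^\theta$, which is the error bound.

With $P=\sigma=1$ and $\epsilon_k=0$, the iteration is
\[
  \varphi(x_{k+1})+2x_{k+1}=\mu_k+x_k,\qquad\mu_{k+1}=\mu_k-x_{k+1}.
\]
Take $x_0=0$ and $\mu_0>0$ with $(2\mu_0)^{1/\theta}\le\mu_0/4$. Suppose that
$0\le x_k\le\mu_k$ and $0<\mu_k\le\mu_0$. Then
$0<x_{k+1}\le(2\mu_k)^{1/\theta}\le\mu_k/4$, and hence
$\varphi(x_{k+1})\ge\mu_k/2$. By induction, for all $k$,
\[
  (\mu_k/2)^{1/\theta}\le x_{k+1}=\mu_k-\mu_{k+1}\le(2\mu_k)^{1/\theta}\le\mu_k/4.
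\]
By the mean value theorem, $\mu_{k+1}^{1-1/\theta}-\mu_k^{1-1/\theta}$ lies between
two positive constants. So $\mu_k$ has exact order $k^{-\theta/(1-\theta)}$, and
$x_k$ and $f(x_k)$ have exact order $k^{-1/(1-\theta)}$.
\end{proof}

Letting $\theta\downarrow0$, we see that no exponent larger than $1$ is valid for
all semi-algebraic problems.

\subsection{Convexity and an error bound are not enough}

The next example nests infinitely many rotations with decreasing frequencies.

\begin{proposition}\label{pr:wild}
For every $\theta\in(0,1)$, there is a closed convex problem \eqref{prob2} with
$x\in\R^2$, $y\in\R$ and $m=2$, whose ADMM operator $T$ has the unique fixed point
$0$ and satisfies \eqref{eb} near $0$, and for which Algorithm \ref{alg2} generates
a sequence with
\[
  \limsup_{k\to\infty}k^{\frac1{2(1-\theta)}}\Res_k>0.
\]
\end{proposition}

\begin{proof}
For $\rho>0$, let $[a]_\rho$ be the projection of $a$ onto $[-\rho,\rho]$, and put
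\[
  \Psi_\rho(a,c)=ac-[a]_\rho[c]_\rho+2\rho(|a|-\rho)_+-2\rho(|c|-\rho)_+ .
\]
As a function of $a$, this is piecewise affine with the increasing slopes
$c-2\rho$, $c-[c]_\rho$, $c+2\rho$. So it is convex in $a$, and similarly concave
in $c$. It vanishes on $[-\rho,\rho]^2$, and $\Psi_\rho(a,c)-ac$ is
$2\rho$-Lipschitz in each variable.

Let $\gamma=1/\theta$, $\omega_j=\rho_{j-1}^{\gamma-1}$ and
$\rho_j=\omega_j\rho_{j-1}$ for $j\ge1$. Choose $\rho_0>0$ so small that
$\omega_1\le10^{-3}$ and $\omega_{j+1}\le\omega_j/2$ for all $j$. Define
\[
  \Psi=\sum_{j\ge1}\omega_j\Psi_{\rho_j},\qquad
  M=\partial_a\Psi\times\partial_c(-\Psi),\qquad
  F_1(a,t)=\sup_c\{\Psi(a,c)-ct\}.
\]
The saddle operator $M$ of the finite convex-concave function $\Psi$ is maximal
monotone \cite{RockPPA}. The definition of $F_1$ shows that $(\xi,-t)\in M(a,c)$
implies $(\xi,-c)\in\partial F_1(a,t)$.

Take $F_2=0$, $A=Id$, $B=-(1,0)^T$, $b=0$ and $\sigma=1$. For $z=(a,c)$, let
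$(a^+,c^+)=(Id+M)^{-1}z$. In the notation of the proof of Theorem \ref{th:admm},
we get $y=a$, $\lambda=(0,c)$ and $x=(a^+,c^+-c)$. Hence $T=(Id+M)^{-1}$. Starting
from $y_0=1$ and $\lambda_0=0$, we have $z_k=T^k(1,0)$ and
$\Res_k\ge\|z_{k-1}-z_k\|$.

Put $S(a,c)=(c,-a)$ and $\bar\omega_j=\sum_{i\ge j}\omega_i\in[\omega_j,2\omega_j]$.
Where $\|z\|<\rho_{j-1}$, the terms of $\Psi$ with index less than $j$ vanish.
Therefore
\begin{equation}\label{ex1}
  \|u-\bar\omega_jSz\|\le6\omega_j\rho_j\qquad\text{for }u\in Mz,\ \|z\|<\rho_{j-1}.
\end{equation}
For $j=1$ this holds for all $z$. Letting $j\to\infty$ shows that $M0=\{0\}$, so the
origin is a KKT point.

\emph{The error bound.} Let $u\in Mz$. If $12\rho_j\le\|z\|<\rho_{j-1}$, then
\eqref{ex1} gives
\begin{equation}\label{ex2}
  \|u\|\ge\omega_j\|z\|/2\ge\|z\|^\gamma/2.
\end{equation}
The first inequality also holds, with $j=1$, for $\|z\|\ge\rho_0$. If
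$\rho_j\le\|z\|<12\rho_j$ with $j\ge1$, choose $z'$ of norm $\rho_j/2$ such that
$Sz'$ is a positive multiple of $z$, and take $u'\in Mz'$. Monotonicity and
\eqref{ex1} with index $j+1$ yield
\[
  13\rho_j\|u\|\ge\langle u',z-z'\rangle
  \ge\omega_{j+1}\rho_j^2\Big(\frac12-78\omega_{j+1}\Big)
  \ge\frac{\omega_{j+1}\rho_j^2}4 .
\]
So $\|u\|\ge\rho_j^\gamma/52\ge(\|z\|/12)^\gamma/52$. Thus $0$ is the only zero of
$M$, and $\|z\|=\cO(\|u\|^\theta)$ near $0$. Since $z-Tz\in M(Tz)$, the bound
\eqref{eb} follows.

\emph{The slow phases.} The norms $\|z_k\|$ are nonincreasing, and they tend to $0$
by \eqref{sqrt}. Let $k_j\ge1$ be the first index with $\|z_k\|\le\rho_{j-1}/2$.
For $k\ge k_j$, apply \eqref{ex1} to $u=z_{k-1}-z_k\in Mz_k$. It gives
$\|u\|\le2\rho_j$ and $\langle u,z_k\rangle\le3\rho_j^2$, so
\[
  \|z_{k-1}\|^2-\|z_k\|^2\le10\rho_j^2=10\omega_j^2\rho_{j-1}^2.
\]
At $k=k_j-1+\lfloor\omega_j^{-2}/60\rfloor$, we therefore still have
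$\|z_k\|^2\ge\rho_{j-1}^2/12$, and so $\|z_k\|\ge\rho_{j-1}/4\ge12\rho_j$. By
\eqref{ex2},
\[
  \Res_k\ge\frac{\omega_j\rho_{j-1}}8=\frac18\omega_j^{\frac1{1-\theta}},
  \qquad\text{while}\qquad k\ge\frac{\omega_j^{-2}}{120}.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

Thus \eqref{old} is the exact rate under an error bound alone. For $\theta<1/2$,
the steps in this example are not $\cO(1/k)$. Since they are nonincreasing, the
orbit has infinite length.

\section{Conclusion}

On a fixed semi-algebraic convex problem with a KKT point, the last iterates of
the linearized ALM and of ADMM converge faster than $1/k$, with constant
parameters and without inertia. The worst-case exponent is exactly
$1/(1-\theta)$, twice the exponent available from the error bound alone. On such
problems, acceleration from $1/\sqrt k$ to $1/k$ therefore concerns the constant,
which accelerated methods make independent of the instance. Two questions remain
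open: to bound the constant of Theorem \ref{th:main} by natural condition measures,
for example in semidefinite programming, and to decide whether the logarithmic
factor in Theorem \ref{th:omin} can be removed.

\end{document}
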